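\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Augmentation varieties from constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blakey--Chanda--Sun--Woodward showed that the augmentation variety of a
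connected Legendrian lift of a monotone Lagrangian is cut out by the disk
potential. We give a shorter proof. It constructs a single augmentation, the
constant term reduced modulo the potential, and yields the augmentation ideal
together with the variety. We also justify the passage from the Legendrian to
its projection for Lagrangians other than tori, and identify the one degenerate
case in which that step fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note, we compute the augmentation variety
\[ \Aug(\Lambda)\subset\Rep(\Lambda) \]
of a Legendrian $\Lambda$ in a circle-fibered contact manifold $p:Z\to Y$, as
defined by Blakey--Chanda--Sun--Woodward \cite{I,II,III}. Suppose that
$\Pi=p(\Lambda)$ is an embedded monotone Lagrangian. The count of Maslov index
two disks through a point of $\Pi$ defines the disk potential $W_\Pi$. Lifting
the boundaries of the same disks to $\Lambda$ defines a Laurent polynomial
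$W_\Lambda$ on $\Rep(\Lambda)$, which is unique up to a monomial. Pull-back of
local systems gives a map
\[ \Rep(p):\Rep(\Pi)\to\Rep(\Lambda). \]
Dimitroglou Rizell--Golovko \cite[Conjecture 9.1]{DRG} predicted that the
potential and the augmentation variety determine one another, and the main
theorem of \cite{III} confirms this in the circle-fibered model. We prove it in
the following form. The setting, recalled in Section \ref{setting}, is that of
\cite{III}.

\begin{theorem}\label{main}
Let $(Z,\Lambda)$ be a tame pair with $\Lambda$ connected and $\Pi$ monotone.
\begin{enumerate}[(a)]
\item The augmentation ideal is $I(\Lambda)=\langle W_\Lambda\rangle$. The
augmentation variety, its graded version and the lch spectrum satisfy
\[ \Aug(\Lambda)=\Aug_\R(\Lambda)=\Aug_\circ(\Lambda)=W_\Lambda^{-1}(0). \]
\item The equality
\[ \Aug(\Lambda)=\Rep(p)\big(W_\Pi^{-1}(0)\big) \]
holds unless both $W_\Lambda=0$ and $b_1(\Lambda)>b_1(\Pi)$, in which case it is
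false. In particular it holds whenever $\Pi$ is a torus or $W_\Pi\ne0$.
\end{enumerate}
\end{theorem}

Part (a) contains Theorems 3.2 and 3.4 of \cite{III}. Part (b) is Theorem 1.1
there. That theorem is stated without the exception, but Example \ref{quartic}
shows that the exception occurs.

The work in \cite{III} lies in producing enough augmentations. There one adapts
coordinates to the Newton polytope, finds a transverse zero of $W_\Lambda$ by
Sard's theorem, and solves for the image of a generator by a formal implicit
function theorem. This is repeated for each irreducible factor of $W_\Lambda$.
A second construction, over rings with nilpotents, is sketched to recover the
multiplicities.

We replace all of these steps by one map. An augmentation may take values in any
commutative algebra over the group ring $G=\C[H_1(\Lambda)]$. So we take
\[ \varphi_0:CE(\Lambda)\to G/\langle W_\Lambda\rangle,\qquad
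   \varphi_0(\fg)=0\ \text{ for every generator }\fg . \]
For degree reasons, the constant terms of the differential are multiples of
$W_\Lambda$, so $\varphi_0$ is an augmentation. It kills a Laurent polynomial
exactly when $W_\Lambda$ divides it.

For example, the lift of the Clifford torus to $S^5$ with the trivial spin
structure has $W_\Lambda=1+y_1+y_2$, where $y_i=[\mu_i]\exp(\fc_i)$. The
augmentation in \cite{III} fixes $[\mu_2]=-1$ and sends $\fc_2$ to a logarithmic
power series. Ours sends $\fc_1,\fc_2$ to zero and $[\mu_2]$ to $-1-[\mu_1]$.

The underlying observation is old: setting all generators to zero is an
augmentation once the differential has no constant terms, see Chekanov
\cite{Ch}. Dimitroglou Rizell--Golovko \cite{DRG} use positivity of degrees to
study augmentation varieties of tori in $\R^5$, and \cite{III} uses it for the
lch spectrum. Our point is that the observation settles the question for the
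full algebra too, although that algebra has generators in degrees $0$ and $-1$.
The opposite inclusion comes from the differential of the shortest chord, as in
\cite{II,III}.

\begin{remark}
We use no result proved in \cite{III}. From \cite{I,II} we take the construction
of the algebra, through the properties (D1)--(D3) below; the proof in \cite{III}
rests on these as well. The identification of the differential with the
potential, which \cite{III} quotes, is derived from them here.
\end{remark}

\section{The augmentation ideal}\label{setting}

In this section, we fix the setting and state what we need from the construction
of the Chekanov--Eliashberg algebra.

Let $p:(Z,\alpha)\to(Y,\omega_Y)$ be a circle bundle over a closed symplectic
manifold, with $d\alpha=p^*\omega_Y$ and Reeb flow of period one along the
fibers. A pair $(Z,\Lambda)$ is \emph{tame} if $\Lambda$ is a compact embedded
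spin Legendrian with embedded image $\Pi$, and
\[ \omega_Y=\tau_Z\omega_0,\qquad c_1(Y)=\tau_Y[\omega_0],\qquad
   \tau_Z\ge1,\quad\tau_Y\ge3 \]
for an integral symplectic form $\omega_0$. We take $\Lambda$ connected and $\Pi$
oriented, relatively spin and monotone, so that the Maslov index of a disk is
even and equals $\tau$ times its area. Orientation data on $\Lambda$ are pulled
back from $\Pi$. First homology is taken modulo torsion, and
\[ G=\C[H_1(\Lambda)],\qquad
   \Rep(\Lambda)=\operatorname{Hom}(H_1(\Lambda),\C^\times). \]

As in \cite[Definition 2.2]{III}, the actions of Reeb chords are multiples of
$2/\tau$. This is asserted there for connected $\Lambda$ and is needed in the
proof there. We treat it as part of the setting, since tameness alone does not
imply it. It is automatic if $Z$ is simply connected: a chord closed up by a path
in $\Lambda$ then bounds a disk, whose projection has area equal to the action.

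\begin{definition}
Choose Morse functions on $\Lambda$ and on the manifold of Reeb chords. Their
critical points are the \emph{classical} and the \emph{chord} generators. A
classical generator of index $i$ has degree $i-1$. A chord generator of index $i$
and action $\theta$ has degree $i+\tau\theta-1$. The algebra $CE(\Lambda)$ is the
free $G$-algebra on these generators, completed with respect to the number of
classical letters. Its graded-commutative quotient is $CE^{\ab}(\Lambda)$. The
\emph{constant term} of an element is the coefficient of the empty word.
\end{definition}

Since $\tau\theta\ge2$, the generators of degree at most one are as follows.
\[
\begin{array}{c|l}
\text{degree}&\text{generators}\\ \hline
-1&\text{classical generators $\fe_1,\dots,\fe_m$ of index zero}\\
0&\text{classical generators $\fc$ of index one}\\
1&\text{classical generators $\fb$ of index two,}\\
 &\text{chord generators $\fa$ of index zero and action $2/\tau$}
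\end{array}
\]

\begin{definition}
An \emph{augmentation} is a $G$-algebra map $\varphi$ from $CE^{\ab}(\Lambda)$ to
a commutative $G$-algebra that vanishes on the image of the differential. It is
\emph{graded} if it vanishes in non-zero degrees. Fix Morse cycles $\fc_i$
representing a basis $\mu_i$ of $H_1(\Lambda)$ and put $y_i=[\mu_i]\exp(\fc_i)$.
For $f\in G$, let $f(y)\in CE^{\ab}(\Lambda)$ be the result of substituting $y_i$
for $[\mu_i]$. The \emph{augmentation ideal} is
\[ I(\Lambda)=\{f\in G\mid \varphi(f(y))=0
   \text{ for all augmentations }\varphi\}, \]
and $\Aug(\Lambda)$ is its zero set. Using only graded augmentations gives
$I_\R(\Lambda)\supset I(\Lambda)$ and $\Aug_\R(\Lambda)$. The \emph{lch spectrum}
$\Aug_\circ(\Lambda)$ is the spectrum of the degree zero homology of the algebra
obtained by setting all classical generators to zero.
\end{definition}

Write $\delta$ for the differential, $\delta^{\ab}$ for its abelianization, and
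$\delta^{\ab,0}$ for the part of $\delta^{\ab}$ consisting of words in the letters
$\fc$ alone, the empty word included. For a generic path $\gamma$ in $\Lambda$ let
\[ \langle\gamma\rangle=\sum_{\fc}\#(\gamma\cap\Sigma_\fc)\,\fc , \]
where $\Sigma_\fc$ is the co-oriented hypersurface of points flowing to $\fc$. If
$\gamma$ is a loop, then $\langle\gamma\rangle$ is a Morse cycle representing
$[\gamma]$. The algebra constructed in \cite{II} has the following properties.

\begin{enumerate}[(D1)]
\item (Definition of $\delta$, \cite[Section 3.3]{II}.) The map $\delta$ is a
$G$-linear derivation of degree $-1$, applied termwise to infinite sums. The
constant term of $\delta(\fa)$ is
\[ \sum_u\epsilon(u)\,[\partial u\cdot\kappa]. \]
Here $u$ runs over holomorphic disks in $\R\times Z$ bounding $\R\times\Lambda$
with one boundary puncture, asymptotic to $\fa$ at $+\infty$, modulo translation
and reparametrization. The weight $\epsilon(u)$ is the orientation sign, and
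$\kappa$ is a fixed capping path in $\Lambda$ from the start of $\fa$ to its end.
The almost complex structure is lifted from $Y$.
\item (Abelianization, \cite[Section 3.5]{II}.) The element $\delta^{\ab,0}(\fb)$
is the Morse boundary $\partial_M\fb$.
\item (Divisor equation, \cite[Section 3.4, Theorem 3.26]{II}; compare Cho
\cite{Cho}.) The remaining terms of $\delta^{\ab,0}(\fa)$ arise by attaching flow
lines to the disks in (D1). Summing over all attachments multiplies the
contribution of $u$ by $\exp\langle\partial u\rangle$.
\end{enumerate}

If the perturbations use interior markings, then $\epsilon$ includes the usual
rational weight, both in $\R\times Z$ and in $Y$. Properties (D2) and (D3) are
normalizations of the perturbation scheme, and (D3) is the reason for the
exponential in the definition of $y_i$.

\section{The potential as a constant term}

In this section, we identify the constant terms of the differential and prove
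Theorem \ref{main}(a).

Let $\sigma$ be the time $2/\tau$ Reeb flow. A Maslov index two disk $v$ bounding
$\Pi$ has area $2/\tau$. By Stokes' theorem, the horizontal lift
$\widetilde{\partial v}$ of its boundary that ends at $x\in\Lambda$ begins at
$\sigma x$. As $\Lambda$ is a connected horizontal lift of $\Pi$, the set
$\sigma\Lambda$ is either equal to $\Lambda$ or disjoint from it. In the second
case there are no such disks and no generators $\fa$, and we put $W_\Lambda=0$. In
the first case there is at least one generator $\fa$, and we put
\begin{equation}\label{W}
W_\Lambda=\sum_v\epsilon(v)\,[\widetilde{\partial v}\cdot\kappa]\in G .
\end{equation}
Here $x\in\Lambda$ is generic, $\kappa$ is a path in $\Lambda$ from $x$ to
$\sigma x$, and $v$ runs over the holomorphic disks of Maslov index two with a
boundary marking at $p(x)$.

Changing $\kappa$ multiplies $W_\Lambda$ by a monomial. Moving $x$ along a path
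$\eta$, and making the replacement
\begin{equation}\label{move}
\kappa\ \longmapsto\ \eta^{-1}\cdot\kappa\cdot\sigma\eta,
\end{equation}
leaves $W_\Lambda$ unchanged. This is the usual invariance of the potential
\cite{Oh}: since two is the least positive Maslov index, the disks with marking on
$p\circ\eta$ form a compact oriented cobordism, along which the class of the
capped boundary is locally constant. So the ideal $\langle W_\Lambda\rangle$ does
not depend on the choices.

The next lemma is a special case of the lifting results of Dimitroglou Rizell
\cite[Theorem 2.1]{DR} and \cite[Section 2.2]{II}. We give a direct proof.

\begin{lemma}\label{lift}
The constant term of $\delta(\fa)$ is $\pm W_\Lambda$, computed with the starting
point $x$ and the capping path $\kappa$ of $\fa$.
\end{lemma}

\begin{proof}
We show that projection matches the disks in (D1) with those in \eqref{W}. Put
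$A=2/\tau$. A disk $u$ in (D1) projects to a disk through $p(x)$, by removal of
singularities. The projection has area $A$, and so Maslov index two.

Conversely, let $v:D\to Y$ be a disk in \eqref{W}, with $v(1)=p(x)$. The pull-back
$v^*(\R\times Z)$ is a holomorphic principal $\C/i\Z$-bundle, where real numbers
act by translation and imaginary numbers by the Reeb flow. Trivialize it
holomorphically over $D$. Lifts of $v$ over $D-\{1\}$ are then given by
holomorphic functions $F$. The boundary condition reads
\[ \operatorname{Im}F(e^{it})=g(t),\qquad 0<t<2\pi, \]
where $g$ describes $\widetilde{\partial v}$. The derivative $g'$ is smooth and
periodic, and $g(2\pi)-g(0)=-A$ by Stokes' theorem. Hence $g(t)+A(t-\pi)/2\pi$ is
smooth and periodic, and is the boundary value of $\operatorname{Im}F_0$ for a
holomorphic function $F_0$ smooth on $D$. Since $\arg(1-e^{it})=(t-\pi)/2$, the
function
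\[ F(z)=F_0(z)-\frac{A}{\pi}\log(1-z) \]
satisfies the boundary condition. It defines a lift asymptotic to $\fa$. Any other
such lift differs from $F$ by a bounded holomorphic function whose imaginary part
vanishes on $\partial D-\{1\}$. Such a function is a real constant, that is, a
translation.

It remains to compare signs. The linearized operator at $u$ is an extension of the
one at $v$ by the operator $\overline\partial$ on functions with real boundary
values. The latter is onto, and its kernel consists of the translations. So $u$ is
regular if and only if $v$ is, and modulo translation their determinant lines
agree. The orientation data being pulled back from $\Pi$, we get
$\epsilon(u)=\pm\epsilon(v)$, where the sign depends only on the orientation
chosen at $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We prove the outer inclusions in the chain
\[ \langle W_\Lambda\rangle\subset I(\Lambda)\subset I_\R(\Lambda)
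   \subset\langle W_\Lambda\rangle . \]

\smallskip\noindent\emph{Step 1: $I_\R(\Lambda)\subset\langle W_\Lambda\rangle$.}
Let
\[ \varphi_0:CE^{\ab}(\Lambda)\to G/\langle W_\Lambda\rangle \]
send an element to the class of its constant term. This is a graded $G$-algebra
map. By the Leibniz rule, $\delta(w)$ has no constant term if the word $w$ has
length other than one. By degree, the same holds for a generator of degree other
than one. For a generator $\fb$ it holds by (D2). For a generator $\fa$ the
constant term lies in $\langle W_\Lambda\rangle$ by Lemma \ref{lift}. Thus
$\varphi_0$ is a graded augmentation. The constant term of $f(y)$ is $f$, so
$\varphi_0(f(y))=0$ only if $f\in\langle W_\Lambda\rangle$.

\smallskip\noindent\emph{Step 2: $W_\Lambda\in I(\Lambda)$.}
We may assume $W_\Lambda\neq0$, so that a generator $\fa$ exists. Let $\varphi$ be
any augmentation and $\fg$ a generator of degree one. A word of degree zero either
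consists of letters $\fc$ or contains some $\fe_j$. Therefore
\[ \delta^{\ab}(\fg)=\delta^{\ab,0}(\fg)+\sum_{j=1}^m\fe_jr_j \]
with each $r_j$ of degree one. Since $\fe_jr_j=-r_j\fe_j$ and the target of
$\varphi$ is a commutative $\C$-algebra, $\varphi(\fe_jr_j)=0$. Hence
$\varphi(\delta^{\ab,0}(\fg))=0$.

For $\fg=\fb$, property (D2) now shows that $\varphi$ kills every Morse boundary
$b$ of degree zero. It then kills $\exp(b)-1$, which is a multiple of $b$. So for
every generic loop $\gamma$,
\[ \varphi\big([\gamma]\exp\langle\gamma\rangle\big)
   =\varphi\big(y^{[\gamma]}\big), \]
where $y^{[\gamma]}$ is the monomial in the $y_i$ with exponent $[\gamma]$. For
$\fg=\fa$, apply this to the loops $\partial u\cdot\kappa$. By (D3) and Lemma
\ref{lift},
\begin{align*}
0=\varphi\big(\exp\langle\kappa\rangle\,\delta^{\ab,0}(\fa)\big)
 &=\sum_u\epsilon(u)\,\varphi\big([\partial u\cdot\kappa]
   \exp\langle\partial u\cdot\kappa\rangle\big)\\
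 &=\pm\varphi\big(W_\Lambda(y)\big).
\end{align*}

\smallskip\noindent\emph{Step 3: The lch spectrum.}
The algebra on the chord generators equals $G$ in degree zero and is spanned by
the generators $\fa$ in degree one. By Lemma \ref{lift}, its degree zero homology
is $G/\langle W_\Lambda\rangle$.
\end{proof}

\begin{remark}
Following \cite[Definition 2.5]{III}, we have taken augmentations to factor
through $CE^{\ab}(\Lambda)$. One could also admit maps from $CE(\Lambda)$ to
commutative rings that ignore the signs, and define $I(\Lambda)$ using the image
$J\subset CE^{\ab}(\Lambda)$ of their common kernel. The variety is the same.
Indeed, Step 1 is unaffected. Step 2, read modulo
$J+\langle\fe_1,\dots,\fe_m\rangle$, shows that $W_\Lambda(y)$ lies in this ideal.
The $\fe_j$ are odd, so $W_\Lambda(y)^{m+1}\in J$.
\end{remark}

\section{Passage to the Lagrangian projection}

In this section, we compare the zero sets of $W_\Lambda$ and $W_\Pi$. For tori the
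comparison is immediate. In general we move the point constraint around a loop, a
device familiar from Floer theory on covering spaces; compare Damian \cite{Da}.

\begin{proof}[Proof of Theorem \ref{main}(b)]
By \eqref{W}, the image $p_*W_\Lambda$ is a monomial times $W_\Pi$. With part (a)
this gives
\[ \Rep(p)\big(W_\Pi^{-1}(0)\big)=\Aug(\Lambda)\cap\operatorname{im}\Rep(p). \]
Since $\Lambda\to\Pi$ is a finite cover, $p_*$ is onto on rational first homology.
Since $\C^\times$ is divisible, it follows that $\Rep(p)$ is onto if and only if
$b_1(\Lambda)=b_1(\Pi)$. This proves the equality when the Betti numbers agree, as
they do for tori. It also settles the case $W_\Lambda=0$, where
$\Aug(\Lambda)=\Rep(\Lambda)$.

Suppose that $W_\Lambda\ne0$; we show that the Betti numbers agree. Taking $\eta$
in \eqref{move} to be a loop gives
\[ [\sigma_*\eta-\eta]\,W_\Lambda=W_\Lambda . \]
The ring $G$ is a domain, so $\sigma_*$ is the identity on $H_1(\Lambda)$. Two
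points of $\Lambda$ in the same fiber are joined by a chord, whose action is a
multiple of $2/\tau$. So $\Pi$ is the quotient of $\Lambda$ by the finite group
generated by $\sigma$, and
\[ H_1(\Pi;\mathbb Q)\cong H_1(\Lambda;\mathbb Q)^{\sigma}
   =H_1(\Lambda;\mathbb Q). \qedhere \]
\end{proof}

The following example is not needed for the proof. It shows that the exception in
Theorem \ref{main}(b) cannot be removed.

\begin{example}\label{quartic}
Write $x=(x_0,x',x'')\in\R\oplus\R^3\oplus\R^4$ and $h=|x'|^2-|x''|^2$. For small
$\varepsilon>0$ consider the real quartic
\[ q=x_0^2|x|^2+h^2-\varepsilon|x|^4 . \]
Its zero set in $S^7$ is the regular level set
\[ \{x_0^2+h^2=\varepsilon\}\cong S^1\times S^2\times S^3, \]
and the antipodal map acts on the first factor by a reflection. Perturb the real
coefficients of $q$ slightly, so that it defines a smooth hypersurface
$Y\subset\C P^7$. Let $Z\subset S^{15}$ be the preimage of $Y$, and let
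$\Lambda=Z\cap\R^8$. The perturbation does not change the equivariant topology of
the real zero set, so
\[ b_1(\Lambda)=1,\qquad b_1(\Pi)=0 . \]

The real locus $\Pi$ is a two-sided hypersurface in the parallelizable manifold
$\R P^7$, hence spin. As $c_1(Y)=4[\omega_Y]$, the pair $(Z,\Lambda)$ is tame.
Doubling a disk by complex conjugation shows that its Maslov index is eight times
its area and is divisible by four. The chord actions lie in $\frac12\Z$, so they
are multiples of $2/\tau=\frac14$. Thus $W_\Lambda=0$ and
$\Aug(\Lambda)=\C^\times$, while $\Rep(\Pi)$ is a point.
\end{example}

\end{document}
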